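\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfg}{\mathbf g}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfx}{\mathbf x}
\newcommand{\tp}{{\mathsf T}}
\newcommand{\sd}{\mathsf d}
\newcommand{\sh}{\mathsf h}
\newcommand{\sm}{\mathsf m}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\scl}{sc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mult}{mult}

\begin{document}

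\title{Repetitions and Real Blocks in the Hurwitz Continued Fractions of Algebraic Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gonz\'alez Robert showed that a non-periodic Hurwitz continued fraction with bounded partial quotients and finite repetition exponent is transcendental, provided that the repetitions start near the beginning or that all partial quotients have modulus at least $\sqrt8$. We replace this criterion by a uniform count that needs no condition on the partial quotients. If $\zeta$ has degree $d\geq3$ over $\Q(i)$, then repeated, reversed or conjugated blocks carrying a proportion $\eps$ of $\log|q_k|$ occur at $O(\eps^{-2}\log d)$ dyadic scales above the height of $\zeta$, with an absolute constant. The same is true of arbitrary blocks of real partial quotients, unless the expansion is ultimately real. We deduce a transcendence measure, polynomial in the degree $d\geq 3$, for all expansions of linear complexity, as well as lower bounds for the complexity of the expansions of algebraic numbers.
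\end{abstract}

\section{Introduction}

Much of what is known about the continued fractions of algebraic numbers says that they cannot be too repetitive. For an infinite word $\bfa=a_1a_2\ldots$, let $r(n,\bfa)$ be the length of the shortest prefix containing two, possibly overlapping, occurrences of some word of length $n$. The \textbf{repetition exponent} of Yann Bugeaud and Dong Han Kim \cite{BK} is
\[
\rep(\bfa):=\liminf_{n\to\infty}\frac{r(n,\bfa)}{n}.
\]
It is finite exactly when $\bfa$ has prefixes $W_nU_nV_nU_n$ whose lengths satisfy
\begin{equation}\label{eq:WUV}
|U_n|\to\infty,\qquad \sup_n\frac{|W_n|+|V_n|}{|U_n|}<\infty .
\end{equation}
If $p(n,\bfa)$ is the number of distinct factors of length $n$, then $r(n,\bfa)\leq p(n,\bfa)+n$. Thus $r(n,\bfa)/n$ is bounded for words of linear complexity, which include all automatic words.

Building on his work with Boris Adamczewski \cite{AB05}, Bugeaud \cite{Bu13} proved that a regular continued fraction with bounded partial quotients and finite repetition exponent is quadratic or transcendental. For the complex continued fractions of Adolf Hurwitz \cite{Hu} (HCF), such statements are of particular interest, because there are algebraic numbers of arbitrarily large degree whose HCF is bounded \cite{BoGr}. Gerardo Gonz\'alez Robert obtained the following analogue.

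\begin{theorem}[G. Gonz\'alez Robert, \cite{GR}, Theorem 5.1]\label{thm:GR}
Let $\zeta=[a_0;a_1,\ldots]$ be a bounded HCF which is not ultimately periodic and has prefixes $W_nU_nV_nU_n$ satisfying \eqref{eq:WUV}. If $\liminf|W_n|<\infty$, or if $|a_n|\geq\sqrt8$ for all $n\geq1$, then $\zeta$ is transcendental.
\end{theorem}

A version for reversed repetitions, again with the bound $\sqrt8$, is stated in Section 6 of \cite{GR}. Garc\'ia-Ramos, Gonz\'alez Robert and Hussain \cite{GGH} later treated the family $[0;-2,1+iB_1,-2,1+iB_2,\ldots]$, which violates that bound.

The quantitative results that we know of concern regular continued fractions. Bugeaud \cite{Bu12} gave transcendence measures for expansions of linear complexity, with an exponent that grows faster than every power of the degree. Recently, Ralf Stephan \cite{St} showed that a real algebraic number of degree at least three has repetitions of relative size $\eps$ at $O(\eps^{-2}(1+\log\eps^{-1})^2)$ scales, with a constant depending on the number. He deduced that $\limsup p(n,\bfa)/(n(\log n)^\eta)=\infty$ for every $\eta<1/2$.

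We prove a count for HCF which has no logarithmic loss in $\eps$ and is uniform in the algebraic number. It also covers a pattern with no real counterpart. To allow unbounded partial quotients, we measure blocks by their contribution to
\[
\ell_k:=\log|q_k|,
\]
where $q_k$ is the denominator of the $k$th convergent.

\begin{definition}
A \textbf{copy} of a finite word over $\Z[i]$ is a word obtained from it by zero or more of the following operations: reversal, complex conjugation of all letters, and multiplication of the letters alternately by $i$ and $-i$.

Let $0<\eps\leq1$. An index $k\geq1$ is \textbf{$\eps$-repetitive} for $\zeta=[a_0;a_1,\ldots]$ if there is $j$ with
\begin{equation}\label{eq:eps}
0\leq j<k,\qquad \ell_k-\ell_j\geq\eps\,\ell_k,
\end{equation}
such that $a_{j+1}\ldots a_k$ is a single letter or a copy of a factor of $a_1\ldots a_j$. The index is \textbf{$\eps$-real} if \eqref{eq:eps} holds for some $j$ with $a_{j+1},\ldots,a_k\in\Z$.
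\end{definition}

For a set $S$ of positive numbers, let $\scl(S)$ be the number of intervals $[2^b,2^{b+1})$, $b\in\Z$, that meet $S$. Let $h$ be the absolute logarithmic Weil height, and put $h^*:=1+h$. Our main result, Theorem \ref{thm:main}, has the following special case.

\begin{theorem}\label{thm:count}
There is an absolute constant $C$ with the following property. If $\zeta$ is algebraic of degree $d\geq3$ over $\Q(i)$ and $0<\eps\leq1$, then
\[
\scl\big(\{\ell_k:\ k\text{ is $\eps$-repetitive},\ \ell_k\geq h^*(\zeta)\}\big)\leq C\,\eps^{-2}\log d .
\]
The same bound holds for the $\eps$-real indices if infinitely many partial quotients are not real.
\end{theorem}

\begin{corollary}\label{cor:criterion}
Let $\zeta=[a_0;a_1,\ldots]$ be an infinite HCF which is not ultimately periodic. Each of the following conditions implies that $\zeta$ is transcendental.
\begin{enumerate}[i.]
\item For some $\eps>0$ there are infinitely many $\eps$-repetitive indices.
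\item $\sup_n|q_n|^{1/n}<\infty$, and there are prefixes $W_nU_nV_nU_n'$ satisfying \eqref{eq:WUV} in which $U_n'$ is a copy of $U_n$.
\item Infinitely many $a_n$ are not real, and for some $\eps>0$ there are infinitely many $\eps$-real indices.
\end{enumerate}
\end{corollary}

The second part contains Theorem \ref{thm:GR}, its reversed version, and the transcendence theorem of \cite{GGH}. The third part requires no repetition. For example, if $a_n=3i$ when $n$ is a power of $2$, then $\zeta$ is transcendental however the other $a_n$ are chosen in $\{3,4\}$. The uniformity in the degree and the height gives a transcendence measure.

\begin{theorem}\label{thm:measure}
Let $\zeta=[a_0;a_1,\ldots]$ be an infinite HCF for which $|q_n|^{1/n}$ and $r(n,\bfa)/n$ are bounded; for instance, let $\bfa$ be automatic. There is $c=c(\zeta)$ such that every algebraic number $\xi$ of degree $d\geq3$ over $\Q(i)$ satisfies
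\[
\log|\zeta-\xi|\geq-d^{\,c}\,h^*(\xi).
\]
\end{theorem}

The same measure holds for regular continued fractions. For algebraic $\zeta$ of degree at least three over $\Q(i)$, we also show that $\limsup p(n,\bfa)/(n\sqrt{\log n})>0$, and that the number of non-real terms among $a_1,\ldots,a_N$ is either bounded or at least a constant times $(\log N)^{3/2}$ for all large $N$.

Several ingredients come from earlier work. The four linear forms that we use are essentially those of \cite{Bu13}. Instead of examining exceptional subspaces one after another, which is where \cite{GR} needs the bound $\sqrt8$, we check a stability condition in the spirit of Faltings and W\"ustholz \cite{FW}. We then follow Schmidt's proof of the Subspace Theorem \cite{Sch}, with exponents that vary from one block of variables to the next as in \cite{EF,St}. The gain comes from differentiating the auxiliary polynomial along a reduced basis. This makes an index proportional to the number of blocks affordable, and for such an index we prove a version of Roth's lemma in which consecutive degrees need only a constant ratio.

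Section 2 collects facts on HCF, and Section 3 contains that version of Roth's lemma. Section 4 counts the scales at which certain bilinear forms are small. The results above are proved in Section 5. Section 6 gives further consequences, and Section 7 says what remains open.

\begin{notation}
Degrees of algebraic numbers are taken over $\Q(i)$, and irrational means not in $\Q(i)$. The largest modulus of an entry of a vector or matrix $X$ is $\|X\|$. The sum of the moduli of the coefficients of a polynomial $P$ is $\|P\|_1$. Constants in $O$, $\ll$ and $\asymp$ are absolute unless stated otherwise. We use Liouville's inequality in the form
\begin{equation}\label{eq:liouville}
\big|\log|\beta|\big|\leq(\deg\beta)\,h(\beta)\qquad(\beta\neq0\text{ algebraic}).
\end{equation}
\end{notation}

\section{Hurwitz Continued Fractions}

Put $[z]=\lfloor\Re z+\frac12\rfloor+i\lfloor\Im z+\frac12\rfloor$. The HCF $[a_0;a_1,\ldots]$ of an irrational number $\zeta$ is defined by
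\[
\zeta_0=\zeta,\qquad a_n=[\zeta_n],\qquad \zeta_{n+1}=(\zeta_n-a_n)^{-1}.
\]
Clearly $|\zeta_n|\geq\sqrt2$ for $n\geq1$. If $\zeta_n$ is real, so are $a_n,a_{n+1},\ldots$. The expansion is ultimately periodic if and only if $\zeta$ is quadratic \cite{Hu}.

For a word $U=u_1\ldots u_n$ put $A(U)=A(u_1)\cdots A(u_n)$, where $A(u)=\left(\begin{smallmatrix}u&1\\1&0\end{smallmatrix}\right)$. We write
\[
M_n:=A(a_0\ldots a_n)=\begin{pmatrix}p_n&p_{n-1}\\q_n&q_{n-1}\end{pmatrix},\quad
G_z:=\begin{pmatrix}1&-z\\0&1\end{pmatrix},\quad
\Delta(t):=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\quad
\Omega:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
By \cite{Hu} and Corollary 5.3 of \cite{DN} (see also Section 2 of \cite{GR}), for $n\geq0$ we have
\begin{equation}\label{eq:growth}
|q_{n+1}|>|q_n|\geq1,\qquad |q_{n+2}|\geq\phi\,|q_n|,\qquad\text{where }\phi=\tfrac{1+\sqrt5}{2}.
\end{equation}
The numbers $\theta_n:=q_n\zeta-p_n$ satisfy $\theta_{n-1}=-\zeta_{n+1}\theta_n$ and $q_n\theta_{n-1}-q_{n-1}\theta_n=\pm1$. Hence $(1-2^{-1/2})|q_n\theta_{n-1}|\leq1$, and so
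\begin{equation}\label{eq:theta}
|\theta_n|\leq|\theta_{n-1}|\leq4e^{-\ell_n}\qquad(n\geq0).
\end{equation}

\begin{lemma}\label{lem:B}
If $|q_n|^2|\zeta-\xi|\leq1$, then $B_n(\xi):=\Delta(\ell_n)G_\xi M_n$ has determinant $\pm1$ and $\|B_n(\xi)\|\leq5$. Moreover, $\log\|A(a_{j+1}\ldots a_k)\|=\ell_k-\ell_j+O(1)$ for $0\leq j<k$.
\end{lemma}

\begin{proof}
The rows of $G_\xi M_n$ are $(\zeta-\xi)(q_n,q_{n-1})-(\theta_n,\theta_{n-1})$ and $(q_n,q_{n-1})$, so the first claim follows from \eqref{eq:theta}. For the second, use $A(a_{j+1}\ldots a_k)=B_j(\zeta)^{-1}\Delta(\ell_j-\ell_k)B_k(\zeta)$.
\end{proof}

\begin{lemma}\label{lem:copy}
Suppose that $a_{j+1}\ldots a_k$ is a copy of $a_{f+1}\ldots a_g$. Then $\ell_g-\ell_f=\ell_k-\ell_j+O(1)$, and
\[
M_f\,E\,(M'_b)^\tp=M_g\,F\,(M'_c)^\tp
\]
for some unitary matrices $E,F$ over $\Z[i]$. Here $\{b,c\}=\{j,k\}$, and either $M'_n=M_n$ for all $n$ or $M'_n=\overline{M_n}$ for all $n$.
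\end{lemma}

\begin{proof}
Reversing $U$ transposes $A(U)$, and conjugating $U$ conjugates $A(U)$. Since
\[
A(\pm iu)=\diag(\pm i,1)\,A(u)\,\diag(1,\mp i),
\]
the third operation multiplies $A(U)$ on both sides by diagonal matrices of units, because the inner factors combine into scalars. Put $R=(M'_j)^{-1}M'_k$. For one of the two choices of $M'$, the matrix $M_f^{-1}M_g$ is therefore $R$ or $R^\tp$ up to such factors. The first claim follows from Lemma \ref{lem:B}. As $R=\pm\Omega(R^\tp)^{-1}\Omega^{-1}$, in both cases we have $M_f^{-1}M_g=E(R^\tp)^{\pm1}F^{-1}$ with $E,F$ as stated. This is the second claim.
\end{proof}

\section{Polynomials with Large Index}

Fix positive integers $D_1,\ldots,D_m$ with $D_k\geq400D_{k+1}$ for $k<m$. The \textbf{weight} of a derivative $\partial^\nu$ is $\sum_k\nu_k/D_k$. The \textbf{index} $\ind_yQ$ of a non-zero polynomial $Q(x_1,\ldots,x_m)$ at a point $y$ is the least weight of a derivative with $\partial^\nu Q(y)\neq0$.

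\begin{proposition}\label{prop:roth}
Let $Q\in\Z[x_1,\ldots,x_m]$ be non-zero, with degree at most $D_k$ in $x_k$. If $y\in\overline\Q^{\,m}$ and $\ind_yQ\geq m/200$, then
\[
\min_kD_k\,h(y_k)\leq800^m\big(\log\|Q\|_1+2D_1\big).
\]
\end{proposition}

The proof follows the pattern of Faltings' product theorem, as made explicit by Evertse \cite{Ev} and, with Samuel multiplicities in the manner of Philippon, by R\'emond \cite{Re}. The first step is a geometric bound of a kind that we know from Nakamaye's work on Dyson's lemma \cite{Na}.

\begin{lemma}\label{lem:generic}
Let $Q$ be as above. If $\tau_1,\ldots,\tau_m$ lie in a field of characteristic zero and each of them is transcendental over $\Q$, then $\ind_\tau Q\leq(m-1)/400$.
\end{lemma}

\begin{proof}
For $m=1$ we have $Q(\tau_1)\neq0$. Let $m>1$, and apply induction to a non-zero coefficient of $Q$ as a polynomial in $x_m$. We obtain a derivative $R$ of $Q$, of weight at most $(m-2)/400$, with $R(\tau_1,\ldots,\tau_{m-1},x_m)\neq0$. The ordinary order of vanishing $r$ of $R$ at $\tau$ is then at most $D_m$.

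Among the $\nu$ with $\sum\nu_k=r$ and $\partial^\nu R(\tau)\neq0$, choose one with $\nu_m$ minimal. Suppose that $\nu_m>0$. Write $\partial^\nu R=\partial_mS$, where $S$ is a derivative of $R$ of order $r-1$, so that $S(\tau)=0$. There is a derivation of $\Q(\tau_1,\ldots,\tau_m)$ with $\tau_m'=1$, and applying it gives $\sum_k\partial_kS(\tau)\tau_k'=0$. The terms with $k<m$ vanish by minimality. Hence $\partial_mS(\tau)=0$, a contradiction. Thus $\nu_m=0$, and $\partial^\nu$ has weight at most $D_m/D_{m-1}\leq1/400$.
\end{proof}

We use the mixed degrees and canonical mixed heights of D'Andrea, Krick and Sombra (\cite{DKS}, Introduction and Sections 1.2 and 2.3). Let $Z$ be an effective cycle on $(\mathbb P^1)^m$ of pure dimension $n$, defined over $\Q$. It has degrees $\deg_I(Z)$ for $|I|=n$ and heights $\widehat h_I(Z)$ for $|I|=n+1$, where $I\subseteq\{1,\ldots,m\}$. They are non-negative and additive in $Z$. The number $\deg_I(Z)$ counts the points in a general fibre of the projection to the coordinates in $I$. If $n=0$, then $\widehat h_{\{k\}}(Z)$ is the sum, with multiplicities, of the heights of the $k$th coordinates of the points of $Z$. If $f$ is a form over $\Z$ of multidegree $(d_1,\ldots,d_m)$ whose divisor meets $Z$ properly, then the intersection cycle $Z\cdot f$ satisfies
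\begin{equation}\label{eq:bezout}
\begin{aligned}
\deg_J(Z\cdot f)&=\sum_{k\notin J}d_k\deg_{J\cup\{k\}}(Z)&&(|J|=n-1),\\
\widehat h_J(Z\cdot f)&\leq\sum_{k\notin J}d_k\,\widehat h_{J\cup\{k\}}(Z)+\deg_J(Z)\log\|f\|_1&&(|J|=n).
\end{aligned}
\end{equation}

Put $D_I=\prod_{k\in I}D_k$, $\Lambda=D_1\cdots D_m$ and $e_k=\Lambda/D_k$. Let $\pi:\C^m\to\C^m$ be the finite flat map $\pi(z)_k=y_k+z_k^{e_k}$, and let $\pi^*Z$ be the pull-back of the affine part of $Z$. Define
\[
\sd(Z):=\sum_{|I|=n}D_I\deg_I(Z),\qquad
\sh(Z):=\sum_{|I|=n+1}D_I\,\widehat h_I(Z),\qquad
\sm(Z):=\frac{\Lambda^n\mult_0(\pi^*Z)}{e_1\cdots e_m}.
\]
All three are non-negative and additive, and $\sm(Z)>0$ exactly when $Z$ passes through $y$.

\begin{lemma}\label{lem:cycles}
Let $Z$ be as above.
\begin{enumerate}[i.]
\item If $f$ is a form over $\Z$ of multidegree $(D_1,\ldots,D_m)$ whose divisor meets $Z$ properly, then
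\[
\sd(Z\cdot f)=n\,\sd(Z),\quad
\sh(Z\cdot f)\leq(n+1)\sh(Z)+\sd(Z)\log\|f\|_1,\quad
\sm(Z\cdot f)\geq\sm(Z)\ind_yf .
\]
\item $\sm(Z)\leq\sd(Z)$.
\item If the $k$th coordinate of every point of $Z$ is a conjugate of $y_k$, then $\sh(Z)\geq D_kh(y_k)\sd(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i. The first two relations follow by summing \eqref{eq:bezout}. For the third, flatness gives $\pi^*(Z\cdot f)=\pi^*Z\cdot(f\circ\pi)$, and $f\circ\pi$ vanishes at $0$ to order $\Lambda\ind_yf$. A proper intersection with a function of order $o$ at a point multiplies the multiplicity at that point by at least $o$ (\cite{Ma}, Theorems 14.7 and 14.9).

ii. We first show that an irreducible variety $V\subseteq\C^m$ of dimension $n$ satisfies $\deg V\leq\sum_I\deg_I(V)$. Consider the standard monomials of its ideal for a monomial order refining the total degree. For $|I|=n$, let $S_I$ be the set of monomials in the variables outside $I$ whose product with every monomial in $z_I=(z_k)_{k\in I}$ is standard. These products are linearly independent on $V$. So, if $S_I\neq\emptyset$, the $z_I$ are algebraically independent on $V$ and
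\[
\#S_I\leq[\C(V):\C(z_I)]=\deg_I(V).
\]
The number of standard monomials of degree at most $x$ is $\sum_I\#S_I\,x^n/n!+o(x^n)$. Hence $\deg V=\sum_I\#S_I$, which proves the claim.

Now $\mult_0V\leq\deg V$, and counting points in a general fibre gives $\deg_I(\pi^*Z)\leq\deg_I(Z)\prod_{k\notin I}e_k$. Summing over the components of $\pi^*Z$ proves ii.

iii. Here $\deg_J(Z)=0$ whenever $k\in J$, and the same holds for every cycle supported in $Z$. Let $|I|=n$ and $k\notin I$. Cut $Z$ successively by $x_j=b_j$ for $j\in I$, with integers $b_j$ that make the intersections proper. The result is a zero-cycle $Z'$ of degree $\deg_I(Z)$, and \eqref{eq:bezout} gives
\[
\widehat h_{I\cup\{k\}}(Z)\geq\widehat h_{\{k\}}(Z')=h(y_k)\deg_I(Z).
\]
Multiply by $D_kD_I$ and sum over $I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:roth}]
Put $H=\log\|Q\|_1+2D_1$ and $\Psi=\sh+H\sd$. We construct a decreasing chain of $\Q$-irreducible varieties through $y$. It starts with $(\mathbb P^1)^m$, for which $\sh=0$ and $\sd=\sm=\Lambda$, so that $\Psi/\sm=H$.

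Suppose that all coordinates are transcendental over $\Q$ in the function field of the current variety $Z$. By Lemma \ref{lem:generic}, some $f=\partial^\nu Q/\nu!$ of weight at most $m/400$ does not vanish identically on $Z$. It has integer coefficients, $\log\|f\|_1\leq H$, and $\ind_yf\geq m/400$. Homogenize $f$ to multidegree $(D_1,\ldots,D_m)$. Lemma \ref{lem:cycles}.i gives
\[
\Psi(Z\cdot f)\leq2m\,\Psi(Z),\qquad \sm(Z\cdot f)\geq\frac{m}{400}\,\sm(Z).
\]
Hence some $\Q$-irreducible component of $Z\cdot f$ through $y$ has $\Psi/\sm$ at most $800\,\Psi(Z)/\sm(Z)$. We continue with that component.

After at most $m$ steps we reach a variety $Z$ on which some coordinate $x_k$ is algebraic, and hence takes only values conjugate to $y_k$. Parts iii and ii of Lemma \ref{lem:cycles} give
\[
D_kh(y_k)\sd(Z)\leq\Psi(Z)\leq800^mH\,\sm(Z)\leq800^mH\,\sd(Z).
\]
Since $\sd(Z)\geq\sm(Z)>0$, the proposition follows.
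\end{proof}

\section{Bilinear Forms with Small Values}

Throughout this section $\xi$ is algebraic of degree $d\geq3$, the number $\xi'$ is $\xi$ or $\overline\xi$, and $0<\delta\leq1$. We write $h^*=h^*(\xi)=h^*(\xi')$.

\begin{definition}\label{def:exc}
A number $T>0$ is \textbf{$\delta$-exceptional} if there are real numbers $s,t$ with $\delta T\leq s\leq t\leq T$ and a non-zero $2\times2$ matrix $X$ over $\Z[i]$ such that
\[
Y:=\Delta(s)\,G_\xi\,X\,G_{\xi'}^\tp\,\Delta(t)
\]
satisfies $\|Y\|\leq e^{\delta T/100}$ and one of the following conditions:
\begin{enumerate}[a.]
\item $t-s\geq\delta T$, and some entry of $Y$ has modulus at most $e^{-\delta T/2}$;
\item $s=t$ and $0<|Y_{11}|\leq e^{-\delta T/2}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:exc}
We have $\scl(\{T\geq h^*: T\text{ is $\delta$-exceptional}\})\ll\delta^{-2}\log d$.
\end{theorem}

\subsection{Preliminary Results}

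Identify $2\times2$ matrices with vectors of length four. The entries of $G_\xi XG_{\xi'}^\tp$ in positions $11$, $21$, $12$ and $22$ are the linear forms
\begin{align*}
L_1&=X_{11}-\xi X_{21}-\xi'X_{12}+\xi\xi'X_{22},& L_2&=X_{21}-\xi'X_{22},\\
L_3&=X_{12}-\xi X_{22},& L_4&=X_{22}.
\end{align*}
Their determinant is $\pm1$. The common kernel of $L_1,L_2,L_3$ is spanned by $\Xi:=\left(\begin{smallmatrix}\xi\xi'&\xi\\\xi'&1\end{smallmatrix}\right)$.

\begin{lemma}\label{lem:stable}
Let $W$ be a subspace of $\Q(i)^4$ of dimension $r\in\{1,2,3\}$. The forms $L_a$, $a\in I$, are independent on the complex span $W_\C$ for at least one of the following sets $I$:
\[
\{1\},\ \{2\}\quad(r=1);\qquad\{1,2\},\ \{1,3\}\quad(r=2);\qquad\{1,2,3\},\ \{1,2,4\}\quad(r=3).
\]
\end{lemma}

\begin{proof}
If $X\in\Q(i)^4$ and $L_1(X)=L_2(X)=0$, then $X(1,-\xi')^\tp=0$, so $X=0$. This settles $r=1$.

Let $r=3$, and let $L=\sum\beta_aL_a$ be an equation of $W$ defined over $\Q(i)$. We need $\beta_4\neq0$ or $\beta_3\neq0$. If both vanished, the coefficient of $X_{a2}$ in $L$ would be $-\xi'$ times that of $X_{a1}$ for $a=1,2$. This would force $L=0$.

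Let $r=2$. The numbers $1,\xi,\xi',\xi\xi'$ do not satisfy two independent linear relations over $\Q(i)$. Otherwise they would span the plane $\Q(i)+\Q(i)\xi'$, multiplication by $\xi$ would preserve this plane, and $d\leq2$. It follows that $L_1$ is not zero on $W$ and that $\Xi\notin W_\C$. So the kernel of $L_1$ in $W_\C$ is a line on which $L_2$ or $L_3$ is not zero.
\end{proof}

For $I\subseteq\{1,2,3,4\}$ with $|I|=n$, let $L_I=\bigwedge_{a\in I}L_a$. This is a linear form on $\bigwedge^n\C^4=\C^N$, where $N=\binom4n\leq6$. The matrix of the $N$ forms $L_I$ and its inverse have entries that are integer polynomials in $\xi,\xi'$ of bounded degree and with bounded coefficients.

\begin{lemma}\label{lem:hyperplane}
There is an absolute constant $C_1\geq1$ with the following property. For every $\delta$-exceptional $T\geq C_1d^2\delta^{-1}h^*$ there are $n\in\{1,2,3\}$, independent vectors $\bfg_1,\ldots,\bfg_N\in\Z[i]^N$, and real numbers $\gamma$ and $w_I$ $(|I|=n)$ such that:
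\begin{enumerate}[i.]
\item $\delta T/400\leq\gamma\leq C_1T$, \ $|w_I|\leq C_1T$, and $\sum_Iw_I\leq-\gamma/2$;
\item $|L_I(\bfg_b)|\leq e^{w_I}$ for $b<N$, and $|L_I(\bfg_N)|\leq e^{w_I+\gamma}$;
\item the coefficient vector of the hyperplane spanned by $\bfg_1,\ldots,\bfg_{N-1}$ has logarithmic projective height at least $\delta T/(200d^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s,t,X,Y$ be as in Definition \ref{def:exc}, and put $\lambda=\delta T$. Taking $C_1$ large makes $\lambda/(d^2h^*)$ as large as we wish. In particular, $\log(1+|\xi|)\leq\lambda/200$ by \eqref{eq:liouville}.

\smallskip\noindent\textsc{i.} \emph{Successive minima.} Start from the exponents
\begin{equation}\label{eq:exponents}
(-s-t,\ s-t,\ t-s,\ s+t),
\end{equation}
which correspond to $L_1,\ldots,L_4$. Add $-3\lambda/50$ to the one belonging to the small entry of $Y$ (the first one in case b), and add $\lambda/50$ to the others. Call the results $c_1,\ldots,c_4$. Their sum is zero, and the norm
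\[
\|X'\|_*:=\max_a|L_a(X')|e^{-c_a}
\]
satisfies $\|X\|_*\leq e^{-\lambda/100}$.

Choose $X_1,\ldots,X_4\in\Z[i]^4$ successively, each $X_b$ having the least norm $\mu_b$ outside the $\Q(i)$-span of its predecessors. The $\mu_b$, each taken twice, are the successive minima of $\Z[i]^4$ as a real lattice. Minkowski's second theorem gives $\mu_1\mu_2\mu_3\mu_4\asymp1$. Since $\mu_4\leq e^{O(T)}$, we have $|\log\mu_b|\ll T$ for all $b$.

We have $\mu_1\leq e^{-\lambda/100}$ and $\mu_4\gg1$. Consider the gaps that follow the last minimum not exceeding $e^{-\lambda/100}$. They provide $r\in\{1,2,3\}$ with
\[
\mu_{r+1}>e^{-\lambda/100},\qquad\gamma:=\log(\mu_{r+1}/\mu_r)\geq\lambda/400 .
\]
Let $W$ be the span of $X_1,\ldots,X_r$. It contains every vector of $\Z[i]^4$ of norm at most $e^{-\lambda/100}$.

\smallskip\noindent\textsc{ii.} \emph{The height of $W$.} Let $\bfv$ be a primitive Pl\"ucker vector of $W$. We claim that
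\begin{equation}\label{eq:heightW}
\log\|\bfv\|\geq\lambda/(200d^2).
\end{equation}
Suppose first that there is a set $I$ of size $r$ such that $L_I(\bfv)\neq0$ and the exponents \eqref{eq:exponents} indexed by $I$ have sum at most $-\lambda$. Since $X_1\wedge\cdots\wedge X_r$ is a non-zero $\Z[i]$-multiple of $\bfv$ and $\mu_1\cdots\mu_r\ll1$, we get
\[
0<|L_I(\bfv)|\ll\exp\Big(\sum_{a\in I}c_a\Big)\leq e^{-\lambda/2}.
\]
The number $L_I(\bfv)$ has degree at most $d^2$ and height at most $\log\|\bfv\|+O(h^*)$. So \eqref{eq:liouville} yields \eqref{eq:heightW}.

In case a, all six sets in Lemma \ref{lem:stable} have sum at most $-\lambda$, so such an $I$ exists. In case b, we can take $I=\{1\}$ if $r=1$, because $X$ spans $W$ and $L_1(X)\neq0$. If $r=2$, both sets in Lemma \ref{lem:stable} have sum $-2s$. If $r=3$, we can take $I=\{1,2,3\}$ unless $\Xi\in W_\C$.

It remains to treat case b with $r=3$ and $\Xi\in W_\C$. Write the equation of $W$ as $\sum v_{ab}X_{ab}=0$, where the $v_{ab}$ are the coordinates of $\bfv$ up to sign. Then
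\[
v_{11}\xi\xi'+v_{12}\xi+v_{21}\xi'+v_{22}=0 .
\]
We have $\det(v_{ab})\neq0$, since otherwise the left side would factor and $\xi$ or $\xi'$ would be rational. Hence $X_0=\left(\begin{smallmatrix}v_{22}&-v_{21}\\-v_{12}&v_{11}\end{smallmatrix}\right)$ is not in $W$, while $L_1(X_0)=0$. As $c_2,c_3,c_4\geq\lambda/50$,
\[
e^{-\lambda/100}<\|X_0\|_*\leq e^{-\lambda/50}(1+|\xi|)\|\bfv\|,
\]
and \eqref{eq:heightW} follows again.

\smallskip\noindent\textsc{iii.} \emph{Reduction of the basis.} This step is a form of Davenport's lemma. The matrix $S=(L_a(X_b)e^{-c_a}\mu_b^{-1})_{a,b}$ has $\|S\|\leq1$ and $|\det S|\gg1$. By repeated expansion along the last column, we can order its rows so that all leading principal minors have modulus $\gg1$. For the rest of the proof, number the $L_a$ and $c_a$ in this order; the conclusion is not affected. Gaussian elimination gives
\[
\big(L_a(X_b)e^{-c_a}\big)_{a,b}=S_1\diag(\mu_1,\ldots,\mu_4)\,S_2,
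\]
where $S_1$ is lower triangular with $\|S_1\|\ll1$, and $S_2$ is upper triangular with ones on the diagonal. By adding to each $X_b$ a $\Z[i]$-combination of its predecessors we make $\|S_2\|\leq1$, without changing $W$. Then
\begin{equation}\label{eq:davenport}
|L_a(X_b)|\ll e^{c_a}\mu_{\min(a,b)}.
\end{equation}

Put $n=4-r$ and $I_0=\{r+1,\ldots,4\}$. Let $\bfg_1,\ldots,\bfg_N$ be the products $X_J=\bigwedge_{b\in J}X_b$ with $|J|=n$, the last one being $X_{I_0}$. For a large absolute constant $\kappa$ define
\[
w_I=\kappa+\sum_{a\in I}(c_a+\log\mu_a)\quad(I\neq I_0),\qquad
w_{I_0}=\kappa-\gamma+\sum_{a\in I_0}(c_a+\log\mu_a).
\]
Then $\sum_Iw_I=-\gamma+O(1)$, and i follows. To prove ii, expand the determinant $L_I(X_J)$ and use \eqref{eq:davenport}. When $I=I_0\neq J$, every term pairs a row $a>r$ with a column $b\leq r$, and $\mu_b\leq e^{-\gamma}\mu_a$. Finally, $\bfg_1,\ldots,\bfg_{N-1}$ span the kernel of $\bfx\mapsto\bfv\wedge\bfx$, so iii is \eqref{eq:heightW}.
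\end{proof}

\subsection{Proof of Theorem \ref{thm:exc}}

Let $T_0=d^{\,C_2/\delta^2}h^*$, where $C_2$ is a large absolute constant. Since $\scl([h^*,T_0])\ll\delta^{-2}\log d$, we need only consider exceptional $T\geq T_0$. Apply Lemma \ref{lem:hyperplane} to each of them. Define the \emph{class} of $T$ to be $(n,\rho)$, where $\rho$ is the integer power of $2$ with $2\rho T\leq\gamma<4\rho T$. Then $\delta/1600<\rho\leq C_1$. Put
\[
m=m(\rho)=\lceil5000\,C_1^2\rho^{-2}\log d\rceil .
\]
The sum of $m(\rho)$ over all classes is $O(\delta^{-2}\log d)$. It is therefore enough to show that each class meets fewer than $11m$ dyadic intervals.

Suppose not. Then one class contains $T_1,\ldots,T_m\geq T_0$ with $T_{k+1}\geq800T_k$. We attach the subscript $k$ to the data of $T_k$. Put $D=T_m$ and $D_k=\lceil D/T_k\rceil$, so that
\[
D\leq D_kT_k\leq2D,\qquad D_k\geq400D_{k+1},\qquad\sum_kD_k\leq2D_1 .
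\]

\smallskip\noindent\textsc{i.} \emph{The auxiliary polynomial.} Consider polynomials $P$ in $m$ blocks $\bfx_1,\ldots,\bfx_m$ of $N$ variables, homogeneous of degree $D_k$ in $\bfx_k$. Each has a unique expansion
\[
P=\sum_\nu P_\nu\prod_{k,I}L_I(\bfx_k)^{\nu_{k,I}}.
\]
Put $w(\nu)=\sum_{k,I}\nu_{k,I}w_{k,I}$. For a uniformly random exponent $\nu$, this is a sum of $m$ independent variables, one for each block. Each has modulus at most $2C_1D$ and mean $D_kN^{-1}\sum_Iw_{k,I}\leq-\rho D/6$. By Hoeffding's inequality, the proportion of $\nu$ with $w(\nu)>-m\rho D/12$ is at most
\[
\exp\Big(-\frac{m\rho^2}{1152\,C_1^2}\Big)\leq\frac1{4d^2}.
\]

We require $P_\nu=0$ for all those $\nu$. These are linear equations in the $e^{O(D_1)}$ coefficients of $P$. They have logarithmic height $O(D_1h^*)$ and are defined over a field of degree at most $2d^2$ over $\Q$. By Siegel's lemma (\cite{BG}, Theorem 2.9.19), $R$ equations of logarithmic height at most $H$ over a number field $K$, in $R'\geq2R[K:\Q]$ unknowns, have a non-zero solution in $\Z^{R'}$ of norm at most $\sqrt{R'}e^H$. So there is a non-zero $P$ with coefficients in $\Z$ satisfying our requirement, and
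\begin{equation}\label{eq:sizeP}
\log\|P\|_1\ll D_1h^*,\qquad\sum_\nu|P_\nu|\leq\exp\big(O(dD_1h^*)\big).
\end{equation}

\smallskip\noindent\textsc{ii.} \emph{Vanishing.} Substitute $\bfx_k=\sum_bz_{k,b}\bfg_{k,b}$ and write $P=\sum_\beta\Gamma_\beta z^\beta$, with $\Gamma_\beta\in\Z[i]$. On the polydisc $|z_{k,b}|\leq1$ $(b<N)$, $|z_{k,N}|\leq e^{-\gamma_k}$, we have $|L_I(\bfx_k)|\leq6e^{w_{k,I}}$. Since $\gamma_k\leq8\rho D/D_k$, Cauchy's inequality gives
\[
|\Gamma_\beta|\leq\exp\Big(O(dD_1h^*)-\frac{m\rho D}{12}+8\rho D\sum_k\frac{\beta_{k,N}}{D_k}\Big).
\]
If $\sum_k\beta_{k,N}/D_k\leq m/200$, the exponent is at most $O(dh^*D/T_1)-m\rho D/24$. This is negative, because $m\rho\geq1$ and $T_1\geq T_0$. Hence $\Gamma_\beta=0$ for all such $\beta$.

Let $F_k=\sum_af_{k,a}x_{k,a}$ be an equation over $\Q(i)$ of the hyperplane $z_{k,N}=0$. We have shown that $P$ lies in the ideal generated by the products
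\begin{equation}\label{eq:ideal}
F_1^{\beta_1}\cdots F_m^{\beta_m}\qquad\text{with}\qquad\sum_k\beta_k/D_k>m/200 .
\end{equation}

\smallskip\noindent\textsc{iii.} \emph{Reduction to one variable in each block.} Number the variables so that $f_{k,1}\neq0$. The height of $F_k$ is at most $\sum_{a\geq2}h(f_{k,a}/f_{k,1})$. By Lemma \ref{lem:hyperplane}.iii we may therefore also assume that
\[
y_k:=-f_{k,2}/f_{k,1}\qquad\text{satisfies}\qquad h(y_k)\geq\delta T_k/(1000d^2).
\]
For each variable $x_{k,a}$ with $a\geq3$ in turn, divide $P$ by the largest possible power of $x_{k,a}$, and then set $x_{k,a}=0$ in $P$ and in $F_k$. The polynomial stays non-zero and multihomogeneous. It also stays in the ideal \eqref{eq:ideal}, because $F_k,x_{k,2},\ldots,x_{k,N}$ are coordinates on the $k$th block. Finally, set $x_{k,2}=1$ for all $k$.

We obtain a non-zero $Q\in\Z[x_{1,1},\ldots,x_{m,1}]$ with degrees at most $D_k$, with $\|Q\|_1\leq\|P\|_1$, and with $\ind_yQ>m/200$. Proposition \ref{prop:roth} and \eqref{eq:sizeP} give
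\[
\frac{\delta D}{1000d^2}\leq\min_kD_kh(y_k)\ll800^mD_1h^*\ll800^m\frac{Dh^*}{T_1}.
\]
Thus $T_1\ll800^md^2\delta^{-1}h^*$. Since $m\ll\delta^{-2}\log d$, this contradicts $T_1\geq T_0$ when $C_2$ is large enough. \qed

\section{Transcendental Complex Numbers}

Our main result allows the algebraic number to be merely close to $\zeta$. Theorem \ref{thm:count} is the case $\xi=\zeta$.

\begin{theorem}\label{thm:main}
Let $\zeta=[a_0;a_1,\ldots]$ be irrational, let $\xi$ be algebraic of degree $d\geq3$, and let $0<\eps\leq1$.
\begin{enumerate}[i.]
\item Let $S$ be the set of the $\ell_k\geq h^*(\xi)$ such that $k$ is $\eps$-repetitive for $\zeta$ and $|q_k|^2|\zeta-\xi|\leq1$. Then $\scl(S)\ll\eps^{-2}\log d$.
\item If $\xi=\zeta$ and infinitely many $a_n$ are not real, the same bound holds for the $\eps$-real indices.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}

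Take one of the indices $k$ in question, with $j$ as in \eqref{eq:eps}. Put
\[
T=\ell_k,\qquad u=\ell_k-\ell_j\geq\eps T,\qquad t=\frac{\ell_j+\ell_k}2,\qquad\delta=\frac\eps4 .
\]
We show that $T$ is $\delta$-exceptional, for $\xi'=\xi$ or for $\xi'=\overline\xi$, as soon as $\eps T$ exceeds a suitable absolute constant $C_3$. The result then follows from Theorem \ref{thm:exc}, since $\scl([1,C_3/\eps])\ll\eps^{-2}$. By Lemma \ref{lem:B}, the matrices $B_n=B_n(\xi)$ satisfy $\|B_n\|\leq5$ for $n\leq k$.

\paragraph{\S\ The block is a copy.} Suppose that $a_{j+1}\ldots a_k$ is a copy of $a_{f+1}\ldots a_g$, where $g\leq j$. Let $X$ be the common value of the two products in Lemma \ref{lem:copy}. Put $(\xi',B'_n)=(\xi,B_n)$ or $(\overline\xi,\overline{B_n})$, according to the choice of $M'_n$ there. Let $u_0=\ell_g-\ell_f=u+O(1)$ and $s=(\ell_f+\ell_g)/2$. Then $s\geq u_0/2\geq\delta T$ and $t-s\geq u/2\geq\delta T$. The two expressions for $X$ give
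\[
Y=\Delta(u_0/2)\,B_fE(B'_b)^\tp\,\Delta(\pm u/2)=\Delta(-u_0/2)\,B_gF(B'_c)^\tp\,\Delta(\mp u/2).
\]
Each entry of $Y$ is therefore both $O(e^x)$ and $O(e^{-x})$, where $x$ runs over the four numbers $(\pm u_0\pm u)/2$. So $\|Y\|\ll1$, and two entries are $O(e^{-u/2})$. Condition a holds.

\paragraph{\S\ The block is a letter.} Here $j=k-1$. Take $\xi'=\xi$ and $s=t/2$, so that $s=t-s\geq T/4$. The vector $y=(p_j,q_j)^\tp$ is a column of both $M_j$ and $M_k$, and hence $\|\Delta(t)G_\xi y\|\leq5e^{-u/2}$. Minkowski's first theorem gives a non-zero $x\in\Z[i]^2$ with $\|\Delta(s)G_\xi x\|\ll1$. For $X=xy^\tp$ we get $\|Y\|\ll e^{-u/2}$, and condition a holds.

\paragraph{\S\ The block is real.} Now $\xi=\zeta$. Take $\xi'=\overline\zeta$ and $s=t\geq T/2$. The matrix $M_j^{-1}M_k$ is real with determinant $\pm1$, so
\begin{equation}\label{eq:real}
X:=M_j\,\Omega\,\overline{M_j}^{\,\tp}=\pm M_k\,\Omega\,\overline{M_k}^{\,\tp}.
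\end{equation}
It follows that
\[
Y=\Delta(u/2)\,B_j\Omega\overline{B_j}^{\,\tp}\,\Delta(u/2)=\pm\Delta(-u/2)\,B_k\Omega\overline{B_k}^{\,\tp}\,\Delta(-u/2).
\]
Hence $\|Y\|\ll1$ and $|Y_{11}|\ll e^{-u}$. Moreover, $Y_{11}=e^{2t}(\theta_j\overline{\theta_{j-1}}-\theta_{j-1}\overline{\theta_j})$. If this were zero, $\zeta_{j+1}=-\theta_{j-1}/\theta_j$ would be real, and so would all later partial quotients. Thus condition b holds. \qed

\subsection{Proofs of Corollary \ref{cor:criterion} and Theorem \ref{thm:measure}}

\begin{proof}[Proof of Corollary \ref{cor:criterion}]
The number $\zeta$ is neither rational nor quadratic, and $\ell_k\to\infty$. So i and iii follow from Theorem \ref{thm:count}. In ii, take $k=|W_nU_nV_nU'_n|$ and $j=k-|U_n|$. By \eqref{eq:growth}, \eqref{eq:WUV} and the growth hypothesis, for large $n$ we have $\ell_k-\ell_j\gg|U_n|\gg k\gg\ell_k$, with constants independent of $n$. Thus i applies.
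\end{proof}

We write $r(n)=r(n,\bfa)$.

\begin{lemma}\label{lem:rn}
Let $\zeta$ and $\xi$ be as in Theorem \ref{thm:main}, and let $K\geq1$. The set $S$ of integers $n\geq25h^*(\xi)$ with
\[
r(n)<\infty,\qquad\ell_{r(n)}\leq Kn,\qquad|q_{r(n)}|^2|\zeta-\xi|\leq1
\]
satisfies $\scl(S)\ll K^2\log d$.
\end{lemma}

\begin{proof}
Let $n\in S$ and $k=r(n)$. The suffix of length $n$ of $a_1\ldots a_k$ also occurs $v$ places earlier, for some $v\geq1$. If $v\geq n$, the two occurrences are disjoint. If $v<n$, the suffix of length $n+v$ has period $v$, so it ends in a square $UU$ with $|U|=v\lfloor(n+v)/(2v)\rfloor\geq n/4$. In both cases there is $j\leq k-n/4$ such that $a_{j+1}\ldots a_k$ is a factor of $a_1\ldots a_j$. By \eqref{eq:growth},
\[
\ell_k\geq\ell_k-\ell_j\geq\frac{k-j}3\log\phi\geq\frac n{25}\geq h^*(\xi).
\]
Let $L$ be the power of $2$ with $L/2<25\ell_k/n\leq L$. Then $1\leq L\leq50K$, and $k$ is $L^{-1}$-repetitive. For fixed $L$, Theorem \ref{thm:main} confines $\ell_k$, and hence also $n\asymp\ell_k/L$, to $O(L^2\log d)$ dyadic intervals. Now sum over $L$.
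\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
There is $K\geq1$ with $\ell_{r(n)}\leq Kn$ for all $n$. The set $S$ of Lemma \ref{lem:rn} then contains every integer $n\geq25h^*(\xi)$ with $e^{2Kn}|\zeta-\xi|\leq1$. Hence $\zeta\neq\xi$ and
\[
\log|\zeta-\xi|^{-1}\leq50K\cdot2^{O(K^2\log d)}h^*(\xi)\leq d^{\,O(K^2)}h^*(\xi).\qedhere
\]
\end{proof}

\section{Further results}

In the next two theorems $\zeta=[a_0;a_1,\ldots]$ is algebraic of degree at least three, and implied constants may depend on $\zeta$.

\begin{theorem}\label{thm:complexity}
If $|q_n|^{1/n}$ is bounded, then for every $c>0$ the set of $n$ with $r(n,\bfa)\leq c\,n\sqrt{\log n}$ has upper logarithmic density $O(c^2)$. In all cases,
\[
\limsup_{n\to\infty}\frac{p(n,\bfa)}{n\sqrt{\log n}}>0 .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:rn} with $\xi=\zeta$, the elements $n\leq x$ of the set lie in $O(1+c^2\log x)$ dyadic intervals. Each interval contributes at most $1$ to $\sum1/n$. This proves the first claim. For bounded partial quotients the second follows, since $r(n,\bfa)\leq p(n,\bfa)+n$. For unbounded partial quotients $p(n,\bfa)$ is infinite.
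\end{proof}

The next bound holds for every prefix and needs no growth condition.

\begin{theorem}\label{thm:parse}
Suppose that $a_1\ldots a_N=Z_1\ldots Z_z$, where each non-empty word $Z_l$ is a letter or a copy of a factor of $Z_1\ldots Z_{l-1}$. If infinitely many $a_n$ are not real, then $Z_l$ may also be any word over $\Z$. There is $c=c(\zeta)$ such that
\[
\log\log|q_N|\leq c\,z^{2/3}.
\]
In particular, $z\gg(\log N)^{3/2}$ for large $N$.
\end{theorem}

\begin{proof}
We first check that $\ell_k\ll\ell_j+1$ for each piece $Z_l=a_{j+1}\ldots a_k$. For a copy this follows from Lemma \ref{lem:copy}. For a letter consider $\theta_j$, and for a real word consider $\theta_j\overline{\theta_{j-1}}-\theta_{j-1}\overline{\theta_j}$. In either case the number is non-zero, has bounded degree and height $O(\ell_j+1)$, and is $O(e^{-\ell_k})$ by \eqref{eq:theta} and \eqref{eq:real}. So \eqref{eq:liouville} gives the claim.

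Put $T_l=\ell_{|Z_1\ldots Z_l|}$. Since $T_l\geq\log\sqrt2$, there is $c_1=c_1(\zeta)$ with $T_1\leq c_1$ and $T_l\leq c_1T_{l-1}$ for $l\geq2$. Let $0<\eps\leq1/2$, and consider
\[
\log T_z=\log T_1+\sum_{l=2}^z\log(T_l/T_{l-1}).
\]
A term with $T_l-T_{l-1}<\eps T_l$ is at most $2\eps$. For the other terms, Theorem \ref{thm:count} places $T_l$ in one of $O(\eps^{-2})$ intervals $[2^b,2^{b+1})$, and then $[T_{l-1},T_l]\subseteq[2^b/c_1,2^{b+1}]$. The intervals $[T_{l-1},T_l]$ do not overlap, so these terms sum to $O(\eps^{-2})$. Thus $\log T_z\leq2\eps z+O(\eps^{-2})$, and we take $\eps=z^{-1/3}/2$. The last claim follows from \eqref{eq:growth}.
\end{proof}

Cutting the prefix at its non-real letters shows that their number is either bounded or $\gg(\log N)^{3/2}$ for all large $N$. Cutting it into single letters gives $\log\log|q_N|\leq cN^{2/3}$, which may be compared with the exponent $2/3+\eps$ obtained in \cite{AB07} for regular continued fractions.

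Finally, the proofs of Theorem \ref{thm:main}.i and Theorem \ref{thm:measure} use the Hurwitz algorithm only through \eqref{eq:theta} and \eqref{eq:growth}, and weak monotonicity suffices in the latter. Regular continued fractions have these properties, and a real algebraic number has the same degree over $\Q$ and over $\Q(i)$. We obtain the following.

\begin{theorem}
Let $\zeta$ be a real irrational number whose regular continued fraction has linear complexity. There is $c=c(\zeta)$ such that $\log|\zeta-\xi|\geq-d^{\,c}h^*(\xi)$ for every real algebraic $\xi$ of degree $d\geq3$.
\end{theorem}

\section{Final remarks}

Degree two cannot be included in Theorem \ref{thm:measure}. Let $a_n=4$ when $n$ is a factorial, and $a_n=3$ otherwise. Then $r(n,\bfa)\ll n$. However, the quadratic number $[0;a_1,\ldots,a_{l!},3,3,\ldots]$ has height $O(l!)$ and lies within $e^{-c(l+1)!}$ of $[0;a_1,a_2,\ldots]$, for some fixed $c>0$.

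Two natural strengthenings are not proved here. First, we do not know whether $\rep(\bfa)<\infty$ alone excludes algebraic numbers of degree at least three when $|q_n|^{1/n}$ is unbounded. A long repeated block may then carry a vanishing proportion of $\ell_k$. Second, we do not improve the factor $\sqrt{\log n}$ in Theorem \ref{thm:complexity}. The quantity $\delta^{-2}$ enters the proof of Theorem \ref{thm:exc} twice, through the number of blocks and through the threshold $T_0$, and a larger power of $\log n$ by this method would require lowering both.

\end{document}
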